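\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]

\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\sk}[2]{\langle #1 , #2 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A theorem about many quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{A cube-root theorem}

For weights $w_1,\dots,w_n>0$ with sum $1$, write $M_p(t)=(\sum w_it_i^p)^{1/p}$ and $M_0(t)=\prod t_i^{w_i}$. Let $g$ be a standard Gaussian variable in $\F=\R$ or $\C$, with $\E|g|^2=1$, and put
$$
K_\F=(\E|g|^{2p})^{-1/p}\quad(0<p<1),\qquad K_\F=\exp(-\E\log|g|^2)\quad(p=0).
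$$

\begin{thm}\label{main}
For each $p\in[0,1)$ there are $C$ and $n_0$ such that the following holds for all $n\ge n_0$ and all weights. Suppose that non-negative non-zero quadratic forms $\s_0,\dots,\s_n$ on a vector space $\cV$ over $\F$ (Hermitian forms if $\F=\C$) satisfy
\begin{equation}\label{hyp}
\s_0[x]\ge M_p(\s_1[x],\dots,\s_n[x]),\qquad\forall x\in\cV .
\end{equation}
Then there are $\alpha_1,\dots,\alpha_n>0$ with $M_{p/(p-1)}(\alpha)=1$ such that
\begin{equation}\label{concl}
K\s_0[x]\ge\sum_{i=1}^nw_i\alpha_i\s_i[x],\qquad\forall x\in\cV,
\end{equation}
where
$$
K=K_\F-\frac1{n^{1/3}(\log\log n)^{C}}.
$$
The exponent $1/3$ is optimal: the statement fails for $K=K_\F-Cn^{-1/3}$, even with equal weights.
\end{thm}

The theorem of Dragi\v cevi\'c, Treil and Volberg \cite{DTV} is this implication for $n=2$, $p=0$ and equal weights, with $K=1$. For large $n$ and $p=0$ the previous bound was $K_\F-cn^{-1/2}$ \cite{YP}. Earlier work is discussed in Section \ref{cons}.

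\begin{proof}[Proof of \eqref{concl}]
Call $\alpha\in(0,\infty)^n$ \emph{admissible} if $M_{p/(p-1)}(\alpha)=1$. For an operator $A$ write $A[x]=\sk{Ax}{x}$. Let $\omega(t)=(t^p-1)/p$, or $\omega(t)=\log t$ if $p=0$. This function is increasing and strictly concave, and
\begin{equation}\label{omega}
\omega(t)\le t-1,\qquad \omega(st)=\omega(s)+s^p\omega(t),\qquad \E\,\omega(sK_\F|g|^2)=\omega(s).
\end{equation}

We may assume that $\cV=\F^d$ and $\s_0[x]=|x|^2$. To see this, fix vectors $x_i$ with $\s_i[x_i]>0$. Given a finite-dimensional subspace containing them and a positive definite form $\s$ on it, consider the admissible $\alpha$ for which $\sum w_i\alpha_i\s_i\le K(\s_0+\s)$ on that subspace. They form a compact set: the $\alpha_i$ are bounded above, and admissibility then keeps them away from $0$. The special case gives these sets the finite intersection property, and a common point satisfies \eqref{concl}.

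So let $\s_i[x]=A_i[x]$. Choose $Y\ge0$ with $\tr Y=1$ to maximize $M_p(t)$, where $t_i=\tr A_iY$, and let $\Lambda$ be the maximum. Every $t_i$ is positive, since otherwise a small move of $Y$ towards $I/d$ would increase $M_p(t)$. Put
$$
\alpha_i=(t_i/\Lambda)^{p-1},\qquad\theta_i=w_i(t_i/\Lambda)^p,\qquad B_i=t_i^{-1}Y^{1/2}A_iY^{1/2}.
$$
Then $\alpha$ is admissible, $\sum\theta_i=1$ and $\tr B_i=1$. As $\partial M_p/\partial t_i=w_i\alpha_i$, the first order condition at $Y$ reads
\begin{equation}\label{dual}
\sum w_i\alpha_iA_i\le\Lambda I .
\end{equation}
Hence $\sum\theta_iB_i\le Y$, and comparison of traces gives $\sum\theta_iB_i=Y$. Applying \eqref{hyp} to $Y^{1/2}x$ we obtain
\begin{equation}\label{normal}
\sum\theta_i\,\omega(\Lambda B_i[x])\le\omega(Y[x])\le\sum\theta_iB_i[x]-1,\qquad\forall x\in\F^d .
\end{equation}

By \eqref{dual} it suffices to bound $\Lambda$. Let $\e>0$ be small enough in terms of $p$, and define $\kappa<1$ by $\omega(\kappa)=-\e$. We will show that
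\begin{equation}\label{goal}
\Lambda\ge\kappa K_\F\quad\Longrightarrow\quad n\ge\e^{-3}\bigl(\log\log(1/\e)\bigr)^{-C_0},
\end{equation}
with $C_0=C_0(p)>0$. For large $n$ and $\e=n^{-1/3}(\log\log n)^{-C_0}$ the right side is false, so $\Lambda<\kappa K_\F\le K_\F-\e/2$, which gives \eqref{concl}.

Assume from now on that $\Lambda\ge\kappa K_\F$. Set
$$
N=\lceil\log_2\log(1/\e)\rceil,\qquad L=72N,\qquad\tau=1/L .
$$
\emph{The notation $a\lesssim b$ will mean $a\le L^Cb$ with $C$ depending only on $p$.} Our aim is thus $1/n\lesssim\e^3$.

Let $\cH$ be $\F^d$ viewed as a real Euclidean space. Write $\beta_{ij}$ and $e_{ij}$ for the eigenvalues and orthonormal eigenvectors of $B_i$, and let $\mu_{ij}$ be the uniform probability measure on $\{\zeta e_{ij}:\zeta\in\F,\ |\zeta|=1\}$. Then $\mu=\sum_{i,j}\theta_i\beta_{ij}\mu_{ij}$ is a probability measure on the unit sphere of $\cH$. With a real standard Gaussian variable $g_0$ define
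\begin{gather*}
\varphi(t)=\omega(\kappa K_\R t^2)-t^2+1,\qquad U(t,s)=\E\,\varphi(t+\sqrt s\,g_0),\\
h(t)=U(\sqrt{1-\tau}\,t,\tau).
\end{gather*}
Finally, let $z$ be a standard Gaussian vector in $\cH$. The measure $\mu$ has five properties, in which all inner products are those of $\cH$.

\begin{enumerate}
\item We have $\int\varphi(\sk ux)\,d\mu(u)\le0$ for all $x\in\cH$. Some union of $n$ subspaces of dimension at most $2$ has measure at least $1/2$.

\item Let $y=y(z)\in\cH$ and a symmetric operator $S=S(z)\ge-\frac\tau4I$ depend polynomially on $z$. Then
\begin{align}
\E\int h'(\sk uz)\sk yu\,d\mu(u)&\le\e+L^C\,\E\int\sk yu^2\,d\mu(u),\label{shift}\\
\E\int h''(\sk uz)S[u]\,d\mu(u)&\le\e+L^C\,\E\int S[u]^2\,d\mu(u).\label{cov}
\end{align}

\item There is an orthogonal projection $\Pi$ on $\cH$ such that, with
$$
\rho(u,v)=\sk{\Pi u}{v},\qquad q_a(u)=\int|\rho(u,v)|^a\,d\mu(v),
$$
we have $\int\sk{\Pi u}x^2d\mu(u)\lesssim\e|x|^2$ for all $x$, and
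$$
\int|u-\Pi u|^2d\mu\le L^{-2},\qquad\int q_4\,d\mu\lesssim\e^2 .
$$

\item Let $l,k$ be integers with $1\le l\le36$, $2l<k\le L$ and $k$ even, and let $\lambda\ge\e^3$. If $q_{k-2l}\le\lambda$ and $q_l\le3^{-k}\e\sqrt\lambda$ on a Borel subset $J$ of the sphere, then
$$
\int_Jq_k\,d\mu\lesssim\sqrt{\lambda\e^3}.
$$

\item We have $q_L\lesssim\e^3$ outside a set of measure at most $1/L$.
\end{enumerate}

\medskip
\emph{Property 1.} If $\F=\R$, the inequality follows from \eqref{normal}, since $\Lambda\ge\kappa K_\R$ and $\omega$ is increasing and concave. If $\F=\C$, note that for $\zeta\in\C$ the average of $\varphi(\sqrt2\operatorname{Re}(e^{it}\zeta))$ over $t\in[0,2\pi]$ equals $\omega(\kappa K'|\zeta|^2)-|\zeta|^2+1$, with $K'$ independent of $\zeta$. Taking $\zeta$ Gaussian and using \eqref{omega} shows that $K'=K_\C$. The same argument then proves the inequality at the point $\sqrt2x$.

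Next, average \eqref{normal} over a standard Gaussian vector $x\in\F^d$:
$$
\sum\theta_i\,\E\,\omega(\kappa K_\F B_i[x])\le0 .
$$
By concavity each expectation is at least $\omega(\kappa)=-\e$. If $\|B_i\|\le3/4$, the eigenvalues of $B_i$ can be split into two groups with sums $t$ and $1-t$, where $t\in[1/4,3/4]$. By concavity again, the expectation is then at least
$$
\E\,\omega\bigl(\kappa K_\F(t|g|^2+(1-t)|g'|^2)\bigr)\ge-\e+\kappa^p\delta .
$$
Here $g'$ is an independent copy of $g$, and $\delta=\delta(p)>0$ by strict concavity. So the $\theta_i$ of these indices add up to $O(\e)$, hence to at most $1/3$. The lines over $\F$ spanned by the top eigenvectors of the other $B_i$ therefore carry measure at least $\frac23\cdot\frac34=\frac12$.

\medskip
\emph{Property 2.} The function $\varphi$ is bounded above, which justifies the uses of Fubini's theorem below. It is the sum of an integrable function and a smooth function with bounded second and fourth derivatives. Hence
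$$
|\partial_t^2U|+|\partial_t^4U|\lesssim1\qquad\text{for }s\ge\tau/2 .
$$
Also $\partial_sU=\frac12\partial_t^2U$ and $U(0,s)=\omega(\kappa s)-s+1$. In particular $\E\,h(g_0)=U(0,1)=-\e$.

Fix $z$. Average Property 1 over a Gaussian vector $x$ with mean $\sqrt{1-\tau}\,(z+y)$ and covariance $\tau I$. This gives $\int h(\sk u{z+y})\,d\mu\le0$, and \eqref{shift} follows from Taylor's formula after taking the expectation in $z$. Using instead the mean $\sqrt{1-\tau}\,z$ and the covariance $\tau I+2(1-\tau)S\ge\frac\tau2I$, we get
$$
\int U\bigl(\sqrt{1-\tau}\,\sk uz,\ \tau+2(1-\tau)S[u]\bigr)\,d\mu(u)\le0 .
$$
Since $h''(t)=2(1-\tau)\,\partial_sU(\sqrt{1-\tau}\,t,\tau)$, Taylor's formula in $s$ gives \eqref{cov}.

We will also need the numbers $h_j=\E\,h^{(j)}(g_0)=(1-\tau)^{j/2}\partial_t^jU(0,1)$. If $H_j$ are the monic Hermite polynomials, then $h^{(i)}=\sum_jh_{i+j}H_j/j!$ in the Gaussian $L^2$ space. By the heat equation,
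$$
h_{2j}=2^j(1-\tau)^j\kappa^p(p-1)(p-2)\cdots(p-j+1),\qquad j\ge2 .
$$
Since $2^jj!\ge\sqrt{(2j)!}$, it follows that
\begin{equation}\label{herm}
|h_{2j+2}|\le2^{j+1}j!\quad(j\ge1),\qquad\sqrt{k!}\lesssim|h_k|\quad(4\le k\le L,\ k\text{ even}).
\end{equation}

\medskip
\emph{Property 3.} Let $X=\int u\otimes u\,d\mu$, so that $\tr X=1$. Negative powers of $X$ are taken on its range, which contains the support of $\mu$. Put
$$
\Theta=\int(X^{-1/2}u)\otimes u^{\otimes3}\,d\mu(u),\qquad y=\eta\int H_3(\sk uz)X^{-1}u\,d\mu(u),
$$
where $\eta\in\R$. For this $y$, inequality \eqref{shift} becomes
$$
\eta h_4\|\Theta\|^2\le\e+6L^C\eta^2\|\Theta\|^2 .
$$
Taking $\eta=h_4/(12L^C)$ gives $\|\Theta\|^2\lesssim\e$. Moreover,
$$
\tr X^2=\sk\Theta{X^{1/2}\otimes X}\le\|\Theta\|\,(\tr X^2)^{1/2},
$$
so $\tr X^2\le L^{C_1}\e$ for some $C_1=C_1(p)$.

Let $\Pi$ be the spectral projection of $X$ for the interval $[0,L^{C_1+2}\e]$. Then $\|\Pi X\|\lesssim\e$ and $\tr X(I-\Pi)\le L^{-2}$, which are the first two claims. Applying $\Pi X^{1/2}\otimes\Pi^{\otimes3}$ to $\Theta$ proves the third:
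$$
\int q_4\,d\mu=\Bigl\|\int(\Pi u)^{\otimes4}d\mu\Bigr\|^2\le\|\Pi X\|\,\|\Theta\|^2\lesssim\e^2 .
$$
Note also that $q_2\lesssim\e$ on the whole sphere, and that $q_a$ is non-increasing in $a$.

\medskip
\emph{Property 4.} This is the main step. Put $m=k-2$ and $\beta=3^{-k}\e\sqrt\lambda$. Define $V_a:L^2(J,\mu)\to\cH^{\otimes a}$ by $V_af=\int_Jf(v)(\Pi v)^{\otimes a}d\mu(v)$. The operator $G_a=V_a^*V_a$ has kernel $\rho^a$, so $\|G_a\|\le\sup_Jq_a$ by Schur's test. Thus
\begin{equation}\label{schur}
\|G_a\|\lesssim\e\ \ (a\ge2),\qquad\|G_a\|\le\beta\ \ (a\ge l),\qquad\|G_a\|\le\lambda\ \ (a\ge k-2l).
\end{equation}
Let $\psi_v=(m!)^{-1/2}|\Pi v|^mH_m(\sk{\Pi v}z/|\Pi v|)$ be the normalized Wick power of $\sk{\Pi v}z$, with $\psi_v=0$ if $\Pi v=0$. Consider the random symmetric operators
$$
T=\int_J\psi_v\,\Pi v\otimes\Pi v\,d\mu(v),\qquad W=T^2-\E\,T^2 .
$$
We would like to use a multiple of $T$ in \eqref{cov}, but $T$ need not be bounded below. Adding a multiple of $W$ will repair this, and we have to estimate the cost.

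We use the diagram formula \cite[Chapter 3]{J}: the expectation of a product of Wick powers is the sum, over all pairings of the linear factors with no pair inside one Wick power, of the products of the covariances of the pairs. First of all, it gives
\begin{equation}\label{gain}
\E\int h''(\sk uz)T[u]\,d\mu(u)=\frac{h_k}{\sqrt{m!}}\int_Jq_k\,d\mu .
\end{equation}
It also gives $\E\,\psi_v\psi_{v'}=\rho(v,v')^m$. Hence $\E\,T^2[x]\le\|G_{k-1}\|\int\sk{\Pi v}x^2d\mu(v)$ and $\E\,(T[u])^2\le\|G_{k-2}\|\,q_4(u)$. By Property 3,
\begin{equation}\label{second}
\|\E\,T^2\|\lesssim\lambda\e,\qquad\E\int(T[u])^2d\mu\lesssim\lambda\e^2 .
\end{equation}

Expanding $h''$ in Hermite polynomials, we find
$$
\E\,h''(\sk uz)W[u]=\sum_{j=1}^m\binom mj\frac{h_{2j+2}}{j!}\,\Gamma_j(u),
$$
where
$$
\Gamma_j(u)=\int_{J^2}\rho(u,v)^{j+1}\rho(u,v')^{j+1}\rho(v,v')^{k-1-j}\,d\mu(v)\,d\mu(v').
$$
The term $j=0$ has been cancelled by $\E\,T^2$. If $j<2l$, the coefficient of $\Gamma_j$ is $\lesssim1$ in modulus by \eqref{herm}, and $|\Gamma_j(u)|\le\lambda q_4(u)$ by \eqref{schur}. If $j\ge2l$, then $|\Gamma_j(u)|\le f(u)^2$, where $f(u)=\int_J\rho(u,v)^{2l}d\mu(v)$. Now $f(u)=\|V_l^*u^{\otimes l}\|^2\le\beta$ for every unit vector $u$, and $\int f\,d\mu=\int_Jq_{2l}\,d\mu\le\beta$. So $\int|\Gamma_j|\,d\mu\le\beta^2=9^{-k}\lambda\e^2$, while the moduli of all the coefficients add up to at most $2\cdot3^m$. Therefore
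\begin{equation}\label{third}
\Bigl|\E\int h''(\sk uz)W[u]\,d\mu(u)\Bigr|\lesssim\lambda\e^2 .
\end{equation}

To estimate the square of $W[u]$, write $\rho_{ij}=\rho(v_i,v_j)$ and
$$
\Delta_u(r,s,t)=\int_{J^4}(\rho_{12}\rho_{34})^r(\rho_{13}\rho_{24})^s(\rho_{14}\rho_{23})^t\prod_{i=1}^4\rho(u,v_i)\,d\mu(v_i).
$$
This expression is symmetric in $r,s,t$. The diagram formula for four Wick powers gives
\begin{equation}\label{diagram}
\E\,(W[u])^2=\sum_{\substack{r+s+t=m\\ r\ne m}}\Bigl(\frac{m!}{r!\,s!\,t!}\Bigr)^2\Delta_u(r+1,s,t),
\end{equation}
the omitted term being $(\E\,T^2[u])^2$. Fix a term of the sum. Let $b$ be the largest of $r+1,s,t$, and let $a=k-1-b\ge1$ be the sum of the other two. Then $\Delta_u(r+1,s,t)$ is the inner product of the tensor
$$
F=\int_{J^2}\rho(u,v_1)\rho(u,v_2)\,\rho_{12}^b\,(\Pi v_1)^{\otimes a}\otimes(\Pi v_2)^{\otimes a}\,d\mu(v_1)\,d\mu(v_2)
$$
with a copy of $F$ whose factors have been permuted. As an operator on $\cH^{\otimes a}$ we have $F=V_aDG_bDV_a^*$, where $D$ is multiplication by $\rho(u,\cdot)$. Hence $0\le F\le\|G_b\|V_aD^2V_a^*$, and
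\begin{align*}
|\Delta_u(r+1,s,t)|\le\|F\|_{HS}^2&\le\|G_b\|^2\,\bigl\langle G_{2a}\rho(u,\cdot)^2,\rho(u,\cdot)^2\bigr\rangle\\
&\le\|G_b\|^2\,\|G_{2a}\|\,q_4(u).
\end{align*}
If $a<2l$, then $b\ge k-2l$ and this is $\lesssim\lambda^2\e\,q_4(u)$. There are at most $L^2$ such terms, and their multinomial coefficients are at most $m^a\le L^{72}$. If $a\ge2l$, then $b\ge l$ and the bound is $\beta^3q_4(u)$. All the coefficients in \eqref{diagram} add up to at most $9^m$, and $9^m\beta^3\le\e^3\lambda^{3/2}\le\lambda^2\e$ because $\lambda\ge\e^3$. Integration in $u$ yields
\begin{equation}\label{fourth}
\E\int(W[u])^2d\mu\lesssim\lambda^2\e^3 .
\end{equation}

Now put
$$
S=\eta T+2L\eta^2W,\qquad\eta=\operatorname{sign}(h_k)\,L^{-C_2}(\lambda\e)^{-1/2}.
$$
By \eqref{second} we can choose $C_2=C_2(p)\ge0$ so that $2L\eta^2\|\E\,T^2\|\le\tau/8$. Since $t+2Lt^2\ge-\tau/8$ for all real $t$, we have $S\ge-\frac\tau4I$ for every $z$. Substituting \eqref{gain}, \eqref{second}, \eqref{third} and \eqref{fourth} into \eqref{cov}, we get
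$$
|\eta|\,\frac{|h_k|}{\sqrt{m!}}\int_Jq_k\,d\mu\lesssim\e+\eta^2\lambda\e^2+\eta^4\lambda^2\e^3\lesssim\e .
$$
In view of \eqref{herm}, this proves Property 4.

\medskip
\emph{Property 5.} We iterate the previous step. Let $A=L^{C_3}$, with $C_3=C_3(p)$ to be chosen, and define
$$
k_0=4,\qquad l_i=k_{\min(i,2)},\qquad k_{i+1}=k_i+2l_i,\qquad\lambda_i=A\e^{3-2^{-i}}.
$$
The $k_i$ are $4,12,36,108,180,\dots$, and $k_N\le L$. Put
$$
J_0=\{q_4\le3^{-12}\sqrt A\,\e^2\},\qquad J_{i+1}=J_i\cap\{q_{k_{i+1}}\le\lambda_{i+1}\}.
$$
For $0\le i<N$, Property 4 applies with $(l,k,\lambda,J)=(l_i,k_{i+1},\lambda_i,J_i)$. Indeed, $q_{k_i}\le\lambda_i$ on $J_i$, so only the condition on $q_{l_i}$ needs checking. For $i=0$ it is the definition of $J_0$. For $i=1$ we have $q_{12}\le A\e^{5/2}$ and $\e\sqrt{\lambda_1}\ge\e^{9/4}$. For $i\ge2$ we have $q_{36}\le A\e^{11/4}$ and $\e\sqrt{\lambda_i}\ge\e^{5/2}$. In both cases it is enough that $3^LA\e^{1/4}\le1$. This holds for small $\e$, because $3^LA$ is at most a fixed power of $\log(1/\e)$.

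Since $\sqrt{\lambda_i\e^3}=A^{-1/2}\lambda_{i+1}$, Markov's inequality gives $\mu(J_i\setminus J_{i+1})\lesssim A^{-1/2}$. Likewise $1-\mu(J_0)\lesssim A^{-1/2}$ by Property 3. The implied powers of $L$ depend neither on $i$ nor on $A$, so we can choose $C_3$ to make all these measures at most $L^{-2}$. Then $\mu(J_N)\ge1-1/L$, and on $J_N$ we have $q_L\le\lambda_N\le eA\e^3$.

\medskip
We can now prove \eqref{goal}. Consider the points $u\in J_N$ which lie in one of the $n$ subspaces of Property 1 and satisfy $|\Pi u|^2\ge1-1/L$. They form a set of measure at least $1/2-2/L\ge1/4$. This set can be cut into at most $7Ln$ Borel pieces of diameter at most $1/L$, so some piece has measure at least $1/(28Ln)$. Any $u,v$ in that piece satisfy $\rho(u,v)\ge1-2/L$. Therefore
$$
\frac{(1-2/L)^L}{28Ln}\le q_L(u)\lesssim\e^3,
$$
that is, $1/n\lesssim\e^3$.
\end{proof}

\begin{proof}[Proof of optimality]
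Take equal weights and $d=\lceil n^{1/3}\rceil$. Let $u_1,\dots,u_n$ be independent and uniformly distributed on the sphere of radius $\sqrt d$ in $\F^d$. Put
$$
\s_i[x]=|\sk x{u_i}|^2,\qquad M_*=\max_{|x|=1}M_p(\s_1[x],\dots,\s_n[x]),\qquad\s_0[x]=M_*|x|^2 .
$$
Then \eqref{hyp} holds. Taking traces in \eqref{concl} gives $KM_*\ge\frac1n\sum\alpha_i\ge1$. It thus suffices to show that, for some choice of the $u_i$,
\begin{equation}\label{example}
M_*\le K_\F^{-1}+Cn^{-1/3}.
\end{equation}

For a unit vector $x$ let $\xi=|\sk x{u_1}|^2$. Then $|g|^2$ has the law of $\xi R$, where $R$ is an average of $d$ independent copies of $|g|^2$ and is independent of $\xi$. We have $\E\,\xi^p\le1$ and
$$
0\ge\E\,\omega(R)\ge\E\log R\ge-\log\E\,R^{-1}\ge\log(1-2/d).
$$
By \eqref{omega}, $\E\,\omega(\xi)\le\omega(K_\F^{-1})+C/d$. Let $E_{x,s}$ be the set $\{u:|\sk xu|<s\}$ if $s<1$, and the set $\{u:|\sk xu|>s\}$ if $s>1$. Since $\mathbb P(R\le2)\ge1/2$ and $\E\,\xi^3\le\E|g|^6$, this set has probability at most $\nu(s)=\min(1,Cs,Cs^{-6})$.

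Let $\Omega(s)$ be the supremum over $x$ of the absolute difference between the probability of $E_{x,s}$ and the proportion of the $u_i$ lying in it. We let $x$ run through a countable dense subset of the unit sphere, which does not change $M_*$. For fixed $s$ the sets $E_{x,s}$ are given by one quadratic inequality in at most $2d$ real parameters, so they form a class of VC dimension $O(d)$ \cite{GJ}. For a class of VC dimension $O(d)$ whose members have probability at most $\nu$, the maximal inequality \cite[Corollary 5.1]{CCK}, with the covering estimate of \cite{Ha}, states that
$$
\E\,\Omega\le C\sqrt{\frac{d\,\nu\log(e/\nu)}n}+C\,\frac{d\log(e/\nu)}n .
$$
Now use the identity
$$
\omega(t^2)=\int_1^\infty2s^{2p-1}\mathbf 1_{\{t>s\}}\,ds-\int_0^12s^{2p-1}\mathbf 1_{\{t<s\}}\,ds .
$$
The values $s>\sqrt d$ contribute nothing. For $s<1/n$ the probability exceeds the proportion by at most $Cs$. Hence
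\begin{align*}
\E\,\omega(M_*)&\le\E\,\omega(\xi)+\frac Cn+\int_{1/n}^{\sqrt d}2s^{2p-1}\,\E\,\Omega(s)\,ds\\
&\le\omega(K_\F^{-1})+\frac Cd+C\sqrt{\frac dn}+C\,\frac{d^{1+p}\log^2n}n .
\end{align*}
As $p<1$, the last three terms are $O(n^{-1/3})$, and \eqref{example} follows.
\end{proof}

\section{Consequences. Traces, the little Grothendieck inequality of order $n$, and the first case in which a loss occurs}\label{cons}

Theorems \ref{trace} and \ref{groth} below follow from Theorem \ref{main}. Theorem \ref{exact} uses only the reduction at the start of its proof. We first place these results among earlier ones.

Peregudin \cite{Pe} extended the real case of the theorem of \cite{DTV} to all concave weighted power means of two forms. He also obtained $K=1$ for more forms, under a convexity assumption on their joint range. For the geometric mean of arbitrarily many real forms, a constant independent of $n$ follows from work of Barvinok \cite{B2}. Yuan and Parrilo \cite{YP} found the best such constants, $K_\R=2e^\gamma$ and $K_\C=e^\gamma$, where $\gamma$ is Euler's constant. Their bound in terms of the rank of $Y$, which can be taken to be $O(\sqrt n)$ \cite{B1,Pa}, gives $K_\F-cn^{-1/2}$.

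For $p=1/2$ and real forms of rank one, the implication with $K=\pi/2$ is the positive semidefinite, or little, Grothendieck inequality; see \cite{R,N}. Bri\"et, de Oliveira Filho and Vallentin \cite{BOV} improved the constant by a term of order $1/n$, and Frostig and Wang \cite{FW} by a term of order $n^{-1/2}$; see also \cite{Hi}. Frostig and Wang also showed that the improvement is at most $n^{-1/3}$ up to logarithmic factors. Theorem \ref{groth} closes the gap between these two exponents.

Several ingredients of Section 1 are borrowed. The passage to $Y$ is the duality used in \cite{YP,Pe}. The random example, with $d\approx n^{1/3}$, is that of \cite{FW}, estimated here for all $p\in[0,1)$ and without a logarithmic loss. The idea of adapting a step to the Hessian at the current point appears in Subag's work on spin glasses \cite{S}. The lower bound for $q_L$ by its nearly diagonal part is in the spirit of Welch \cite{W}. What takes us past $n^{-1/2}$ is the use of Properties 2--5 in place of a rank bound.

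Below, $n$ is large and $\delta_n=n^{-1/3}(\log\log n)^{-C}$ with a suitable $C=C(p)$.

\begin{thm}\label{trace}
Let $0\le p<1$, and let $T,A_1,\dots,A_n$ be non-negative non-zero trace class operators on a Hilbert space over $\F$. If $T[x]\ge M_p(A_1[x],\dots,A_n[x])$ for all $x$, then
$$
\tr T\ge(K_\F^{-1}+\delta_n)\,M_p(\tr A_1,\dots,\tr A_n).
$$
This fails if $\delta_n$ is replaced by $Cn^{-1/3}$.
\end{thm}

\begin{proof}
Take traces in \eqref{concl} and use the reverse H\"older inequality $\sum w_i\alpha_it_i\ge M_p(t)$, valid for admissible $\alpha$. The last assertion follows from \eqref{example}.
\end{proof}

\begin{thm}\label{groth}
Let $c_\R=2/\pi$ and $c_\C=\pi/4$. For every positive semidefinite $n\times n$ matrix $(A_{ij})$ over $\F$ and all unit vectors $v_1,\dots,v_n$ in a Hilbert space over $\F$,
$$
\max_{\zeta_i\in\F,\ |\zeta_i|=1}\ \sum_{i,j}A_{ij}\zeta_i\overline{\zeta_j}\ \ge\ (c_\F+\delta_n)\sum_{i,j}A_{ij}\sk{v_i}{v_j}.
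$$
This fails if $\delta_n$ is replaced by $Cn^{-1/3}$.
\end{thm}

\begin{proof}
By continuity we may assume that $A_{ij}=\sk{a_i}{a_j}$ with all $a_i\ne0$. The left side equals $Q=\max_{|x|=1}(\sum|\sk x{a_i}|)^2$. Apply Theorem \ref{main} with $p=1/2$, equal weights, $\s_0[x]=Q|x|^2$ and $\s_i[x]=n^2|\sk x{a_i}|^2$. Here $K_\F=1/c_\F$. The numbers $b_i=1/(n\alpha_i)$ have sum $1$, and $\sum b_i^{-1}|\sk x{a_i}|^2\le KQ|x|^2$. By the Cauchy--Schwarz inequality,
$$
\Bigl|\sum\zeta_ia_i\Bigr|^2\le KQ\sum b_i|\zeta_i|^2,\qquad\forall\zeta\in\F^n .
$$
Summing this over the coordinates of the $v_i$ gives $\sum A_{ij}\sk{v_i}{v_j}\le KQ$.

For the last assertion take the vectors $u_i$ of \eqref{example}, and put $a_i=u_i/n$, $v_i=\overline{u_i}/\sqrt d$. Then $Q=M_*$, whereas $\sum A_{ij}\sk{v_i}{v_j}=\frac1d\|\frac1n\sum u_iu_i^*\|_{HS}^2\ge1$.
\end{proof}

\noindent{\bf Remark.} The power of $\log\log n$ comes from the number of steps in the proof of Property 5. We do not know whether it can be removed.

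\medskip
For the geometric mean we can also compute the best constant at the first value of $n$ where it exceeds $1$.

\begin{thm}\label{exact}
Let either $\F=\R$, $n=3$, $K=2^{1/3}$, or $\F=\C$, $n=4$, $K=(27/16)^{1/4}$. If non-negative non-zero forms satisfy $\s_0\ge n(\s_1\cdots\s_n)^{1/n}$ pointwise, then
$$
K\s_0\ge\alpha_1\s_1+\dots+\alpha_n\s_n
$$
for some $\alpha_i>0$ with product $1$. In both cases $K$ is best possible.
\end{thm}

\begin{proof}
Divide $\s_0$ by $n$ and use the reduction of Section 1 with $p=0$ and $\theta_i=w_i=1/n$. We must show that $\Lambda\le K$. As in \cite{B1,Pa}, take a maximizer $Y$ of least rank, and restrict everything to its range.

The map $Z\mapsto(\tr B_iZ)_{i=1}^n$ is injective on self-adjoint operators. Indeed, a non-zero $Z$ in its kernel would also have $\tr YZ=0$, and for a suitable real $t$ the operator $Y^{1/2}(I+tZ)Y^{1/2}$ would be a maximizer of smaller rank. A count of dimensions shows that $Y$ has rank at most $2$. (For smaller $n$ it forces rank $1$.) If the rank is $1$, then \eqref{normal} gives $\Lambda\le1$.

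If the rank is $2$, the image $\cE$ of $\{Z\ge0:\tr YZ=1\}$ is a solid ellipsoid of full dimension in the simplex $\Sigma=\{s\in[0,\infty)^n:\sum s_i=n\}$. It contains $\mathbf 1=(1,\dots,1)$, the image of $I$. Its boundary points come from operators of rank one, so $M_0(s)\le1/\Lambda$ on the boundary by \eqref{normal}.

Some coordinate of the center of $\cE$, say the first, is at most $1$. Since $s_1\ge0$ on $\cE$, central symmetry gives $s_1\le2$ on $\cE$. So the point
$$
s^*=\Bigl(2,\frac{n-2}{n-1},\dots,\frac{n-2}{n-1}\Bigr)\in\Sigma
$$
is not interior to $\cE$, and the segment from $\mathbf 1$ to $s^*$ meets the boundary. By concavity $M_0\ge M_0(s^*)=1/K$ on this segment. Hence $\Lambda\le K$.

For sharpness, note that the operators $Z\ge0$ on $\F^2$ with trace $1$ form a Euclidean ball of dimension $n-1$. Choose self-adjoint $A_i$ so that $Z\mapsto(\tr A_iZ)$ maps it onto the ball inscribed in $\Sigma$. Then $A_i\ge0$ and $\tr A_i=2$. For $|x|=1$ the point $s=(A_i[x])$ lies on the sphere $\sum s_i=n$, $\sum s_i^2=n^2/(n-1)$. By Lagrange's rule, the coordinates of a maximizer of $\prod s_i$ on this sphere take at most two values. Up to order, the only such points with positive coordinates are $s^*$ and, for $n=4$, the point with two coordinates equal to each of $1\pm1/\sqrt3$. The latter has product $4/9<16/27$. Thus $\s_i[x]=A_i[x]$ and $\s_0[x]=n|x|^2/K$ satisfy the hypothesis. Taking traces and using $\sum\alpha_i\ge n$ shows that no constant smaller than $K$ works for them.
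\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} A. Barvinok, \emph{Problems of distance geometry and convex properties of quadratic maps}, Discrete Comput. Geom. \textbf{13} (1995), 189--202.

\bibitem{B2} A. Barvinok, \emph{Convexity of the image of a quadratic map via the relative entropy distance}, arXiv:1305.0243.

\bibitem{BOV} J. Bri\"et, F. M. de Oliveira Filho, F. Vallentin, \emph{The positive semidefinite Grothendieck problem with rank constraint}, arXiv:0910.5765.

\bibitem{CCK} V. Chernozhukov, D. Chetverikov, K. Kato, \emph{Gaussian approximation of suprema of empirical processes}, Ann. Statist. \textbf{42} (2014), 1564--1597.

\bibitem{DTV} O. Dragi\v cevi\'c, S. Treil, A. Volberg, \emph{A theorem about three quadratic forms}, arXiv:0710.3249.

\bibitem{FW} R. Frostig, S. I. Wang, \emph{A sub-constant improvement in approximating the positive semidefinite Grothendieck problem}, arXiv:1408.2270.

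\bibitem{GJ} P. Goldberg, M. Jerrum, \emph{Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers}, Machine Learning \textbf{18} (1995), 131--148.

\bibitem{Ha} D. Haussler, \emph{Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension}, J. Combin. Theory Ser. A \textbf{69} (1995), 217--232.

\bibitem{Hi} R. Hildebrand, \emph{Improving the constant in Nesterov's $\frac\pi2$-theorem}, arXiv:2106.11290.

\bibitem{J} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{N} Yu. Nesterov, \emph{Semidefinite relaxation and nonconvex quadratic optimization}, Optim. Methods Softw. \textbf{9} (1998), 141--160.

\bibitem{Pa} G. Pataki, \emph{On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues}, Math. Oper. Res. \textbf{23} (1998), 339--358.

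\bibitem{Pe} A. Peregudin, \emph{Sharp quadratic majorants of weighted power means of quadratic forms}, arXiv:2609.39921.

\bibitem{R} R. E. Rietz, \emph{A proof of the Grothendieck inequality}, Israel J. Math. \textbf{19} (1974), 271--276.

\bibitem{S} E. Subag, \emph{Following the ground states of full-RSB spherical spin glasses}, Comm. Pure Appl. Math. \textbf{74} (2021), 1021--1044.

\bibitem{W} L. R. Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory \textbf{20} (1974), 397--399.

\bibitem{YP} C. Yuan, P. A. Parrilo, \emph{Semidefinite relaxations of products of nonnegative forms on the sphere}, arXiv:2102.13220.

\end{thebibliography}

\end{document}
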